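# Fefferman's expansion and $L^p$ theory for the Bergman kernel of invariantly harmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the boundary singularity of the weighted Bergman kernels of $M$-harmonic functions. We do this on every smoothly bounded strictly pseudoconvex domain, for functions harmonic in the Bergman or Kähler–Einstein metric. We obtain a complete Fefferman-type expansion, sharp off-diagonal estimates, and the exact range of weighted $L^p$ boundedness of the projection. On the ball we also prove the uniform norm estimate conjectured by Engliš and Youssfi and solve their limit problem for the $M$-harmonic Dirichlet space.

## 1. Introduction

### Previous results

For holomorphic functions on strictly pseudoconvex domains, Kerzman [Ke] proved that the Bergman kernel is smooth off the boundary diagonal. Fefferman [F] found its expansion, and Phong and Stein [PS] proved $L^p$ boundedness of the projection. Engliš [E] described the singularity for Euclidean harmonic functions. On the real hyperbolic ball, kernel estimates and $L^p$ theory are due to Üreyen [U], and the weak $(1,1)$ bound to Zhang [Z].

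Much less is known for $M$-harmonic functions, that is, harmonic functions of the Bergman metric on the ball of $\mathbb C^n$, $n\ge2$.

- Engliš and Youssfi [EY1] computed the Szegő kernel, whose singularity is described in [BE].
- For the weighted Bergman kernels, [EY1] gives series expansions, evidence that no closed formula exists, and coefficient asymptotics along rays. It describes the boundary behaviour of a substitute kernel and predicts similar behaviour for the true one.
- The paper [EY2] constructs the $M$-harmonic Dirichlet space. It leaves open a uniform coefficient estimate, and whether the Dirichlet norm is a limit of Bergman norms.

To my knowledge, all four theorems below are new even for the ball of $\mathbb C^2$.

### Setting

Let $\Omega\Subset\mathbb C^n$, $n\ge2$, be a smoothly bounded strictly pseudoconvex domain, with smooth defining function $\rho$, positive in $\Omega$. A smooth function on $\Omega$ is *polyhomogeneous* if it has an expansion
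$$f\sim f_0+\sum_{j\ge1}\sum_{k\le k_j}f_{jk}\,\rho^j\log^k\rho,\qquad f_0,f_{jk}\in C^\infty(\overline\Omega),$$
that can be differentiated termwise any number of times.

A Riemannian metric on $\Omega$ is *admissible* if
$$g=\rho^{-2}|\partial\rho|^2+\rho^{-1}\gamma,$$
where $\gamma$ has polyhomogeneous coefficients and equals the Levi form $-\sum\rho_{j\bar k}\,dz_j\,d\bar z_k$ on the complex tangent spaces of $\partial\Omega$. It is *log-free* if $\gamma$ is smooth on $\overline\Omega$.

Up to constant factors, the Bergman metric and the complete Kähler–Einstein metric are admissible. Indeed, by [F] and [LM] they have potentials $-\log\rho+\phi$, with $\phi$ polyhomogeneous and free of logarithms below order $\rho^{n+1}$. Any metric with potential $-\log\rho$, in particular the invariant metric of the ball, is log-free.

Fix an admissible $g$; "harmonic" will mean $\Delta_gu=0$. For $s>-1$ put
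$$\nu=n+1+s,\qquad d\mu=\rho^s\,dV.$$
Let $P=P_s$ be the orthogonal projection of $L^2(\mu)$ onto its harmonic functions, and let $K=K_s$ be its kernel. Write
$$J[\rho]=(-1)^n\det\begin{pmatrix}\rho&\rho_{\bar k}\\ \rho_j&\rho_{j\bar k}\end{pmatrix},$$
$$D(z,w)=\rho(z)+\rho(w)+\Big|\sum_j\rho_j(w)(z_j-w_j)\Big|+|z-w|^2 .$$
On the ball with $\rho=1-|z|^2$, we have $J[\rho]=1$ and $D\asymp|1-\langle z,w\rangle|$.

### Results

**Theorem 1 (expansion).** There are polyhomogeneous functions $a,b$ with
$$K_s(z,z)=a\rho^{-\nu}+b,\qquad a|_{\partial\Omega}=\kappa_{n,s}J[\rho].$$
Here, with $\Psi$ Tricomi's confluent hypergeometric function and $W_k(v)=e^{-v}\Psi(k,1-n;v)^2$,
$$\kappa_{n,s}=\frac2{\pi^n}\sum_{k\ge0}\binom{k+n-2}{k}\frac{\int_0^\infty W_k(v)v^{n+s}\,dv}{\int_0^\infty W_k(v)v^{s}\,dv}.$$
If $g$ is log-free and $\ell=\rho^n\log\rho$, there are $a,b_0,b_1,b_2\in C^\infty(\overline\Omega)$ with
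$$K_s(z,z)=\begin{cases}a\rho^{-\nu}+b_0+b_1\ell+b_2\ell^2,&s\notin\mathbb Z,\\ a\rho^{-\nu}+(b_0+b_1\ell+b_2\ell^2)\log\rho,&s\in\mathbb Z.\end{cases}$$

We do not claim that every $b_i$ is nonzero. Theorem 10 gives the corresponding expansion in two variables.

**Theorem 2 (estimates).** For all $j,k\ge0$, with covariant derivatives and norms taken in $g$,
$$|\nabla_z^j\nabla_w^kK_s(z,w)|\le \frac{C_{jk}}{D(z,w)^{\nu}}\Big(\frac{\rho(z)}{D(z,w)}\Big)^{\min(j,1)/2}\Big(\frac{\rho(w)}{D(z,w)}\Big)^{\min(k,1)/2}.\tag{1}$$
The kernel extends continuously to $\overline\Omega\times\overline\Omega$ minus the boundary diagonal. If $g$ is log-free, the extension is $C^{n-1}$. On the ball it is not $C^n$.

Let $h^p_\alpha$ be the space of harmonic functions in $L^p(\rho^\alpha dV)$. Let $\mathcal B$ be the Bloch space of harmonic $u$ with $|\nabla u|_g$ bounded.

**Theorem 3 ($L^p$ theory).** Let $1\le p<\infty$ and $\alpha>-1$.

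1. $P_s$ is bounded on $L^p(\rho^\alpha dV)$ if and only if $\alpha+1<p(s+1)$. It is then a projection onto $h^p_\alpha$.
2. $P_s$ is of weak type $(1,1)$ with respect to $\mu$, and maps $L^\infty$ onto $\mathcal B$.
3. Under the $L^2(\mu)$ pairing, extended by density if $p=1$, the dual of $h^p_s$ is $h^{p'}_s$ for $p>1$ and $\mathcal B$ for $p=1$.

On the ball, an $M$-harmonic function decomposes into bigraded harmonics $f_{pq}$. Its normalized Bergman norm is $\|f\|_s^2=\sum C_{pq}(s)\|f_{pq}\|^2$, with the last norm taken on the sphere. The coefficients continue analytically to $s>-n-1$. In [EY2] the Dirichlet seminorm is defined by
$$\|f\|_{\circ\circ}^2=\sum_{p,q}\Big(\lim_{\nu\downarrow0}\nu^2C_{pq}(s)\Big)\|f_{pq}\|^2 .$$

**Theorem 4 (the questions of [EY2]).** For each $s>-n-1$, uniformly in $p,q\ge0$,
$$C_{pq}(s)\asymp[(p+1)(q+1)]^{-s-1}.$$
If $f$ has no pluriharmonic component, then $\lim_{\nu\downarrow0}\nu^2\|f\|_s^2=\|f\|^2_{\circ\circ}$ in $[0,\infty]$.

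Some restriction on $f$ is necessary, because the seminorm vanishes on all pluriharmonic functions.

### Method

We express $P$ through the Green operator of a fourth-order equation, as is classical for the Euclidean Laplacian. The main steps are a scale-invariant boundary regularity theorem for that equation (Proposition 7) and an exact decomposition of $K$ over scales (formula (11)).

Our frame of vector fields is that of Epstein, Melrose and Mendoza [EMM]. Mazzeo's calculus [M] treats related projections for ends of real hyperbolic type. We use no pseudodifferential calculus.

## 2. Boundary coordinates

### The model

Let $\mathbb H=\mathbb C^{n-1}\times\mathbb R$ be the Heisenberg group, with product and left-invariant contact form
$$(x,t)(x',t')=(x+x',\,t+t'+2\operatorname{Im}\bar x\cdot x'),\qquad \theta=dt-2\operatorname{Im}\bar x\cdot dx .$$
Let $X_1,\dots,X_{2n-2}\in\ker\theta$ be the left-invariant fields dual to the real coordinates of $x$. On $U=\mathbb H\times(0,\infty)$, with points $y=(x,t,r)$, put
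$$Z_0=r\partial_r,\qquad Z_j=r^{1/2}X_j\quad(1\le j\le 2n-2),\qquad Z_{2n-1}=r\partial_t .$$
We write $Z^I$ for a product of $|I|$ of these fields.

Let $\delta_\tau(x,t,r)=(\tau x,\tau^2t,\tau^2r)$ for $\tau\ne0$. Let $\Phi_{\zeta,\tau}$ be $\delta_\tau$ followed by left translation by $\zeta\in\mathbb H$. For $\tau>0$ these maps preserve each $Z_j$. A *box* is a left translate of
$$B_R=\{|x|<R,\ |t|<R^2,\ 0<r<R^2\}.$$

A *b-derivative* is a product of the fields $r\partial_r,\partial_x,\partial_t$. Let $\mathcal A$ be the class of functions on a box that are bounded together with all b-derivatives. Let $\mathcal P\subset\mathcal A$ consist of those $f$ such that, for every $N\ge0$,
$$f\in f_0+\sum_{j=1}^N\sum_{k\le k_j}f_{jk}\,r^j\log^kr+r^{N+1/2}\mathcal A,$$
with coefficients in $\mathcal A$ independent of $r$.

Functions may depend on extra parameters, for instance the coordinates $(x',t',\log r')$ of a second point. In that case parameter derivatives count as b-derivatives, and all bounds are uniform in the parameters.

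A *pair* $S=(g,\mu)$ on a box has the form
$$g=\frac{dr^2+\theta^2}{4r^2}+\frac{\gamma}{r},\qquad d\mu=m\,r^s\,dx\,dt\,dr.\tag{2}$$
We require that $m$ and the coefficients of $\gamma$ in the coframe $dx,\theta,dr$ lie in $\mathcal P$, and that $m$ and the matrix $g(Z_i,Z_j)$ be uniformly positive. Pairs can be glued by partitions of unity. A pair is *flat* if $m$ is constant and $\gamma$ is a constant form in $dx$ alone.

The basic example is the Siegel domain $r=2\operatorname{Re}z_n-|x|^2>0$, with $t=2\operatorname{Im}z_n$. There $J[r]=1$, and the potential $-\log r$ gives $\gamma=|dx|^2$ and $m=1/4$.

### Charts on $\Omega$

Put $\vartheta=2\operatorname{Im}\partial\rho$. The flow of the Euclidean field $\nabla\rho/|\nabla\rho|^2$ gives a collar in which $r=\rho$ and $\vartheta(\partial_r)=0$. Darboux's theorem gives local boundary coordinates in which $\vartheta$ restricts to $\theta$. Then $\vartheta-\theta$ is $r$ times a smooth form.

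Since $4|\partial\rho|^2=dr^2+\vartheta^2$, our metric and measure form a pair $S$. The tensor $\gamma$ changes only by a smooth term that vanishes on the contact planes. Taylor's formula gives, for $z=(\zeta,r)$ and $w=(\zeta',r')$,
$$D(z,w)\asymp r+r'+|x|^2+|t|,\qquad (x,t)=\zeta'^{-1}\zeta.\tag{3}$$

Define the rescaled pair
$$S_{\zeta,\tau}=(\Phi_{\zeta,\tau}^*g,\ |\tau|^{-2\nu}\Phi_{\zeta,\tau}^*\mu).$$
Its coefficients are $m\circ\Phi_{\zeta,\tau}$ and $\tau^i\gamma_{ab}\circ\Phi_{\zeta,\tau}$, where $i\in\{0,1,2\}$ counts the factors $\theta$ and $dr$. So it is a pair with parameters $(\zeta,\log|\tau|)$. In the log-free case it is smooth in $\tau$ through $\tau=0$.

As $\tau\to0$, it converges in $\mathcal A$ on every box to a flat pair $S_{\zeta,0}$. Choose complex linear coordinates on the contact plane that are orthonormal for the Levi form. This is a linear change of $x$ preserving $\theta$, after which $S_{\zeta,0}$ is given by
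$$\gamma=|dx|^2,\qquad m=\frac1{4J[\rho](\zeta)}.\tag{4}$$
The value of $m$ follows by comparison with the Siegel domain, since $d\rho\wedge\vartheta\wedge(d\vartheta)^{n-1}$ is a universal multiple of $J[\rho]\,dV$ on the boundary.

### The operators

For any pair put $A=\frac14\Delta_g$ and $L=AA^*$, where $A^*$ is the formal adjoint with respect to $\mu$.

The matrix $g(Z_i,Z_j)$ has a block $\frac14I+r\mathcal P$ for $Z_0,Z_{2n-1}$, a block in $\mathcal P$ for the other fields, and mixed entries in $r^{1/2}\mathcal P$. Its inverse has the same form with $4I$. The volume density is $r^{-n-1}$ times a positive element of $\mathcal P$. Hence
$$\begin{aligned}A&=Z_0(Z_0-n)+Q_1,\\ A^*&=(Z_0+s+1)(Z_0+\nu)+Q_2,\\ L&=Z_0(Z_0-n)(Z_0+s+1)(Z_0+\nu)+Q_3.\end{aligned}\tag{5}$$
Each $Q_i$ is a sum of b-derivatives whose coefficients lie in $\mathcal P$ and vanish at $r=0$, hence lie in $r^{1/2}\mathcal A$. In the log-free case these coefficients are smooth.

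The three operators are also uniformly elliptic polynomials in the $Z_j$, with coefficients in $\mathcal A$. Interior elliptic estimates therefore hold uniformly on $g$-balls of small fixed radius, and can be summed over such balls.

Write $\|\cdot\|$ for the $L^2(\mu)$ norm. Let $H^k$ be the space with norm $\sum_{j\le k}\|\nabla^jh\|$, which in charts is equivalent to $\sum_{|I|\le k}\|Z^Ih\|$. On $\Omega$ and on $U$, cutting off shows that $C_c^\infty$ is dense in $H^k$. Let $H^{-2}$ be the dual of $H^2$.

## 3. A formula for the projection

**Lemma 5.** The estimate
$$\|h\|_{H^2}\le C\|A^*h\|,\qquad h\in H^2,\tag{6}$$
holds for flat pairs on $U$, for their sufficiently small perturbations on a fixed box, and on $\Omega$.

*Proof.* For a flat pair,
$$A^*=(Z_0+s+1)(Z_0+\nu)-V,\qquad V=rV_1+r^2V_2,$$
where $V_1=-\frac14\sum\gamma^{ij}X_iX_j$ and $V_2=-\partial_t^2$ are nonnegative on $L^2(\mathbb H)$.

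Take $h\in C_c^\infty$ real and put $w=r^{(s+1)/2}h$. The measure becomes a multiple of $dx\,dt\,dr/r$, and $A^*$ becomes $T+\nu Z_0$, where
$$T=Z_0^2+c-V,\qquad c=(\nu^2-n^2)/4>0.$$
Integration by parts gives
$$\|(T+\nu Z_0)w\|^2=\|Tw\|^2+\nu^2\|Z_0w\|^2+\nu\langle(rV_1+2r^2V_2)w,w\rangle,$$
$$c\|w\|^2=\langle Tw,w\rangle+\|Z_0w\|^2+\langle Vw,w\rangle .$$
Together these give $\|h\|\le C\|A^*h\|$, and interior estimates give (6). Estimate (6) is stable under small changes of the coefficients.

On $\Omega$, rescaling now shows that (6) holds for $h$ supported in a sufficiently small box at any boundary point. For $\chi\in C^\infty(\overline\Omega)$, the commutator $[A^*,\chi]$ is of first order in the $Z_j$, with coefficients $O(\rho^{1/2})$. A finite partition of unity therefore gives
$$\|h\|_{H^2}\le C\|A^*h\|+C\|h\|_{H^1(\Omega')}$$
for some $\Omega'\Subset\Omega$.

By Rellich's theorem it remains to show that $A^*$ is injective on $H^2$. Let $\phi=d\mu/d\mathrm{vol}_g\asymp\rho^\nu$, so that $A^*=\phi^{-1}A\phi$. If $A^*h=0$, interior estimates give $|h|\le C\rho^{-\nu/2}$. Thus $\phi h$ is harmonic and $O(\rho^{\nu/2})$. It vanishes by the maximum principle. ∎

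A *global structure* will mean either $(\Omega,g,\mu)$, or a pair on $U$ that is flat outside a box and satisfies (6). For a global structure, $L:H^2\to H^{-2}$ is an isomorphism by the Lax–Milgram theorem. Its inverse $G$ is bounded and self-adjoint on $L^2$, and
$$P=I-A^*GA.\tag{7}$$
Indeed, $A$ annihilates the range of the right side, while $A^*H^2$ is orthogonal to all harmonic $L^2$ functions.

Suppose a global structure on $U$ depends on parameters, with (6) uniform. Then $G$ and $P$ are smooth in the parameters in operator norm, with bounded derivatives, because $\partial G=-G(\partial L)G$.

## 4. Boundary regularity

We use the following elementary fact repeatedly.

**Lemma 6.** Let $\pi$ be a polynomial with real roots, and suppose $\beta$ is not a root. Suppose $f\in r^\alpha\mathcal A$ and $\pi(Z_0)f\in r^\beta\mathcal A$. Then, modulo $r^\beta\mathcal A$, $f$ is a sum of terms $c\,r^\lambda\log^kr$. Here $c\in\mathcal A$ is independent of $r$, the exponent $\lambda\in[\alpha,\beta)$ is a root, and $k$ is less than its multiplicity.

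*Proof.* Invert each factor $Z_0-\lambda=r^\lambda Z_0r^{-\lambda}$ on $r^\beta\mathcal A$. Integrate from $0$ if $\lambda<\beta$, and from a fixed positive $r$ if $\lambda>\beta$. This gives a particular solution in $r^\beta\mathcal A$. Its difference from $f$ solves the homogeneous Euler equation. ∎

**Proposition 7.** Let a pair on a box $B$ satisfy (6) for functions in $C_c^\infty(B)$. If $h\in L^2(B)$ and $Lh=0$, then $h\in\mathcal A$ on every smaller concentric box, and each b-derivative is bounded there by $C\|h\|_{L^2(B)}$.

The same holds with parameters. The bound then involves the $L^2(B)$ norms of finitely many parameter derivatives of $h$.

*Proof.* Let $Y$ range over a basis of right-invariant fields on $\mathbb H$. These commute with all $Z_j$. Let $E_k$ be the space of $h$ such that $Z^IY^Jh\in L^2$ on all smaller boxes, for all $I$ and all $|J|\le k$. We first prove, with the corresponding estimates, that
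$$h\in L^2\text{ on smaller boxes},\quad Lh\in E_k\quad\Longrightarrow\quad h\in E_k.\tag{8}$$
For $k=0$ this is interior regularity.

*Step 1: gaining a factor of $r$.* Let $h\in E_0$. Let $0\le\chi\le1$ be smooth up to $r=0$ and supported in the closure of a smaller box. Since $\|A^*v\|^2=\langle Lv,v\rangle$, estimate (6) and interior estimates give
$$\|\chi^8h\|_{H^4}\le C\|L(\chi^8h)\|.$$
The commutators of $\chi^8$ with $L$ and with $Z^I$, $|I|\le4$, have order at most three. Their coefficients are $O(r^{1/2}\chi^4)$. Use $r^{1/2}\chi^4\le\varepsilon\chi^8+r/\varepsilon$ on $\operatorname{supp}\chi$ and absorb the first term. This gives
$$\sum_{|I|\le4}\|\chi^8Z^Ih\|\le C\|\chi^8Lh\|+C\sum_{|I|\le3}\|rZ^Ih\|_{L^2(\operatorname{supp}\chi)}.\tag{9}$$

*Step 2: tangential derivatives.* Suppose $h\in E_0$ and $Lh\in E_1$. Let $T_\eta$ be composition with the flow of $Y$, and put $h_\eta=(T_\eta h-h)/\eta$. Writing $L=\sum l_IZ^I$, we have
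$$Lh_\eta=(Lh)_\eta-\sum(l_I)_\eta\,T_\eta Z^Ih .$$
This is bounded in $L^2(\operatorname{supp}\chi)$ as $\eta\to0$. So is $rZ^Ih_\eta$, because $rY$ is a combination of the $Z_j$ with bounded coefficients.

Applying (9) to $h_\eta$ shows that $Yh\in L^2$ on smaller boxes. Since $L(Yh)=YLh-\sum(Yl_I)Z^Ih$, implication (8) follows by induction on $k$.

*Step 3: boundedness.* Now let $Lh=0$. By (8), all b-derivatives of $h$ lie in $L^2$ on smaller boxes. For parameter derivatives, differentiate $Lh=0$ and apply (8) inductively. Sobolev's inequality in the variables $(x,t,\log r)$ gives
$$h\in r^{-(s+1)/2}\mathcal A.$$

Let $\pi(\lambda)=\lambda(\lambda-n)(\lambda+s+1)(\lambda+\nu)$. By (5), $h\in r^\alpha\mathcal A$ implies $\pi(Z_0)h\in r^{\alpha+1/2}\mathcal A$. The polynomial $\pi$ has no root in $[-(s+1)/2,0)$, and $0$ is a simple root. Finitely many applications of Lemma 6 give $h\in\mathcal A$. ∎

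**Corollary 8.**

(a) The Bergman kernel of a global structure lies in $\mathcal A$, in both variables, locally away from the boundary diagonal.

(b) If two global structures coincide on a box $B$, the difference of their Bergman kernels lies in $\mathcal A$ on $B'\times B'$ for every smaller box $B'$. This includes the boundary diagonal.

The bounds depend only on the sets involved, the coefficient bounds there, and the constant in (6). Both statements also hold for families as at the end of §3.

*Proof.* Let $E(y,y')$ be the kernel of an $L^2$-bounded operator between two boxes, annihilated by $L$ in each variable. Apply Proposition 7 to $\int E(\cdot,y')f(y')\,d\mu(y')$ for $f\in L^2$. By duality, every b-derivative of $E$ in $y$ and in the parameters is bounded in $L^2(d\mu(y'))$.

Apply Proposition 7 again in $y'$, with $y$ as a parameter. This gives $E\in\mathcal A$ on smaller boxes. Either box may be replaced by an interior ball, using interior estimates.

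By (7), $K=\delta-A_y^*A_{y'}^*G(y,y')$. For (a), take $E=G$ on disjoint neighbourhoods. Near interior diagonal points, use instead that $K$ is harmonic in both variables and $\|P\|\le1$. For (b), take $E$ to be the difference of the two Green kernels, so that the delta functions cancel. ∎

The next lemma is the familiar boundary expansion of harmonic functions; compare Graham and Lee [GL].

**Lemma 9.** If $u\in\mathcal A$ and $Au=0$, possibly with parameters, then $u\in\mathcal P$. In particular, $Z^Iu\in r^{1/2}\mathcal A$ for $|I|\ge1$. In the log-free case,
$$u\sim\sum_{j\ge0}u_jr^j+\sum_{j\ge n}v_jr^j\log r .$$

*Proof.* Apply Lemma 6 repeatedly to $Z_0(Z_0-n)u=-Q_1u$, solving for the explicit terms at each stage. The operator $Q_1$ raises the exponent of each explicit term by at least $1$, and that of the remainder by at least $1/2$. In the log-free case $Q_1$ creates no logarithms, and inverting $Z_0(Z_0-n)$ creates one only at exponent $n$. ∎

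## 5. Proof of Theorem 2

Let $\mathcal X$ be $\overline U\times\overline U$ minus the boundary diagonal. Put
$$K_{\zeta,\tau}(y,y')=\tau^{2\nu}K(\Phi_{\zeta,\tau}y,\Phi_{\zeta,\tau}y').$$
Rescaling preserves (6), and the pairs $S_{\zeta,\tau}$ have uniformly bounded coefficients. By Corollary 8(a), $K_{\zeta,\tau}$ is bounded in $\mathcal A$ near each compact subset of $\mathcal X$, uniformly in $\zeta$ and in small $\tau>0$. Lemma 9, applied in each variable, gives
$$|Z_y^IZ_{y'}^{I'}K_{\zeta,\tau}|\le C\,r^{\min(|I|,1)/2}\,(r')^{\min(|I'|,1)/2}$$
on such subsets.

If $D(z,w)$ is small, take $\tau^2=D(z,w)$ and let $\zeta$ be the boundary point below $w$. By (3), the rescaled pair of points lies in a fixed compact subset of $\mathcal X$. This proves (1). If $D(z,w)$ is bounded below, the same argument applies without rescaling.

Away from the boundary diagonal, Lemma 9 gives $\partial_rK=O(r^{-1/2})$, and likewise in $r'$. Tangential derivatives are bounded, so $K$ extends continuously. In the log-free case, Lemma 9 gives the same bounds for all ordinary derivatives of $K$ of order at most $n-1$ in each variable. Hence $K\in C^{n-1}$.

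On the ball, fix $w\ne0$. By the series expansion in [EY1], the component of bidegree $(1,1)$ of $K(\cdot,w)$ is nonzero. Its radial factor is $|z|^2\,{}_2F_1(1,1;n+2;|z|^2)$, which contains a nonzero term $\rho^n\log\rho$. So $K(\cdot,w)$ is not $C^n$ on the closed ball. ∎

## 6. The complete expansion

Let $K_{\zeta,0}$ be the Bergman kernel of the flat pair $S_{\zeta,0}$.

**Theorem 10.** Locally uniformly in $\zeta$ and in $(y,y')\in\mathcal X$, as $\varepsilon\downarrow0$,
$$K_{\zeta,\varepsilon}(y,y')\sim K_{\zeta,0}(y,y')+\sum_\alpha\sum_{k\le k_\alpha}c_{\alpha k}(\zeta,y,y')\,\varepsilon^\alpha\log^k\varepsilon .$$
Here $\alpha$ runs over $\{1,2,\dots\}\cup\{2\nu,2\nu+1,\dots\}$. The expansion may be differentiated by $\varepsilon\partial_\varepsilon$, by $\partial_\zeta$, and by b-derivatives in $y,y'$.

*Proof.* Say that a function of $\varepsilon$ has *type* $e$ if it has such a differentiable expansion in the terms $\varepsilon^\alpha\log^k\varepsilon$ with $0\le k<e(\alpha)$. After a fixed dilation we may assume $y,y'\in\overline{B_{1/4}}$. We let $\zeta$ vary near a fixed boundary point and mostly omit it from the notation.

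*Step 1: truncated structures.* Choose $0\le\chi\le1$ smooth on $\overline U$, even in $x$, equal to $1$ on $B_2$ and to $0$ outside $B_3$. Put
$$S^{\tau,\lambda}=S_{\zeta,0}+(\chi\circ\delta_\lambda)(S_{\zeta,\tau}-S_{\zeta,0}).$$
Rescaling by $\delta_\eta$, $\eta>0$, takes $S^{\tau,\lambda}$ to $S^{\eta\tau,\eta\lambda}$. By Lemma 5 there is therefore $\tau_0>0$ such that $S^{\tau,\lambda}$ is a global structure whenever $|\tau|\le2\tau_0\lambda$. Its Bergman kernel satisfies
$$K^{\eta\tau,\eta\lambda}(y,y')=\eta^{2\nu}K^{\tau,\lambda}(\delta_\eta y,\delta_\eta y').\tag{10}$$

For $\frac12\le\lambda\le2$, all these structures coincide with $S_{\zeta,\tau}$ on $B_1$. By Corollary 8(b),
$$H_\tau=-\partial_\lambda\big(K^{\tau,\lambda}-K^{\tau,1}\big)\big|_{\lambda=1}$$
lies in $\mathcal A$ on $B_{1/2}\times B_{1/2}$, with parameters $(\zeta,\log|\tau|)$. It is harmonic for $S_{\zeta,\tau}$ in both variables.

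Next transport $S^{\tau_0,1}$ back to the original scale. This gives the global structure
$$S_{\zeta,0}+(\chi\circ\Phi_{\zeta,\tau_0}^{-1})(S-S_{\zeta,0}),$$
with Bergman kernel $\widetilde K_\zeta$. It depends smoothly on $\zeta$ and coincides with $S$ on a fixed box. So $R_\zeta=K-\widetilde K_\zeta$ also lies in $\mathcal A$ near the boundary point, and is harmonic in both variables.

By (10),
$$K^{\varepsilon,\varepsilon/\tau_0}(y,y')=\varepsilon^{2\nu}\widetilde K_\zeta(\Phi_{\zeta,\varepsilon}y,\Phi_{\zeta,\varepsilon}y').$$
Integrating $\partial_\lambda K^{\varepsilon,\lambda}$ and using (10) again gives the exact identity
$$K_{\zeta,\varepsilon}(y,y')=K^{\varepsilon,1}(y,y')+\int_{\varepsilon/\tau_0}^1F(\varepsilon/\lambda,\lambda)\frac{d\lambda}\lambda+\varepsilon^{2\nu}R_\zeta(\Phi_{\zeta,\varepsilon}y,\Phi_{\zeta,\varepsilon}y'),\tag{11}$$
where
$$F(\tau,\lambda)=\lambda^{2\nu}H_\tau(\delta_\lambda y,\delta_\lambda y').$$

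*Step 2: expansion in $\lambda$.* Expand $H_\tau$ in its first variable by Lemma 9. The coefficients lie in $\mathcal A$. By uniqueness of expansions they are harmonic in the second variable, so they can be expanded in turn.

Thus, modulo $r^N\mathcal A+(r')^N\mathcal A$, the function $H_\tau$ is a finite sum of terms
$$c(x,t,x',t')\,r^j\log^kr\,(r')^{j'}\log^{k'}r'.\tag{12}$$
Substitute $\delta_\lambda y,\delta_\lambda y'$ and apply Taylor's formula to $c$. It follows that $F$ has a type $e_2$ in $\lambda$, supported in $2\nu+\mathbb N_0$, with $e_2(2\nu)=1$. This holds with $\log|\tau|$ as a parameter. The same argument applies to the last term of (11), and we choose $e_2$ to cover both.

*Step 3: expansion in $\tau$.* In the log-free case, $\tau$ itself can serve as a parameter in Corollary 8. So $H_\tau$, and $K^{\tau,1}$ on $\mathcal X$, are smooth in $\tau$ through $0$.

In general, fix $N$. Expanding the coefficients of $S$ gives, on $B_6$,
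$$S_{\zeta,\tau}=S_{\zeta,0}+\sum_i\varphi_i(\tau)S^{(i)}+|\tau|^NS'_\tau .$$
The sum is finite, and each $\varphi_i$ has the form $\tau^j\log^k|\tau|$ with $j\ge1$. The $S^{(i)}$ are independent of $\tau$. Both $S^{(i)}$ and $S'_\tau$ have coefficients in $\mathcal P$, with parameters $(\zeta,\log|\tau|)$.

Replace $\varphi_i(\tau)$ and $|\tau|^N$ by independent small parameters $\sigma_i$ and $\sigma'$, and truncate as in Step 1. By Corollary 8, the resulting kernels are smooth in $(\sigma,\sigma')$, with all derivatives in $\mathcal A$. They are independent of $\tau$ when $\sigma'=0$. Taylor's formula in $(\sigma,\sigma')$ now expands $H_\tau$ and $K^{\tau,1}$ in terms $\tau^j\log^k|\tau|$, modulo $|\tau|^N\mathcal A$. The coefficients are the same for both signs of $\tau$.

Thus $K^{\tau,1}$ and $F$ have a type $e_1$ in $\tau$, supported in $\mathbb N_0$, with $e_1(0)=1$. For $F$ this holds with $\log\lambda$ as a parameter. In the log-free case $e_1\le1$.

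*Step 4: the integral.* We show that the integral $I(\varepsilon)$ in (11) has type $e_1+e_2$. This is a form of the singular asymptotics lemma of Brüning and Seeley [BS].

Split $F$ by a partition of unity. A piece supported away from $\lambda=0$ contributes type $e_1$, by termwise integration. A piece supported away from $\tau=0$ contributes type $e_2$, after substituting $\tau=\varepsilon/\lambda$. We may therefore assume that $F$ vanishes near $\tau=\tau_0$ and near $\lambda=1$.

Then $\varepsilon\partial_\varepsilon$ passes under the integral either as $\tau\partial_\tau$ or as $\lambda\partial_\lambda$. Put $\pi_i(X)=\prod_{\alpha\le N}(X-\alpha)^{e_i(\alpha)}$. By Steps 2 and 3,
$$\pi_1(\tau\partial_\tau)\pi_2(\lambda\partial_\lambda)F=O(\min(\tau,\lambda)^N),$$
and the same holds for all its b-derivatives. On $\tau\lambda=\varepsilon$ this is $O(\varepsilon^{N/2})$. Hence
$$(\pi_1\pi_2)(\varepsilon\partial_\varepsilon)I\in\varepsilon^{N/3}\mathcal A .$$
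Since $N$ is arbitrary, Lemma 6 shows that $I$ has type $e_1+e_2$. By (11), so does $K_{\zeta,\varepsilon}$.

Finally, $K^{\tau,1}\to K_{\zeta,0}$ and $H_\tau\to0$ as $\tau\to0$, while $|F|\le C\lambda^{2\nu}$. By dominated convergence, the leading term is $K_{\zeta,0}$. ∎

### Proof of Theorem 1

Take $y=y'=(0,0,r_1)$ with $r_1$ small and fixed. Then $\rho=\varepsilon^2r_1$ at the point $\Phi_{\zeta,\varepsilon}y$.

The map $\delta_{-1}$ fixes $y$ and takes $S^{\tau,\lambda}$ to $S^{-\tau,\lambda}$. So $K^{\tau,1}(y,y)$ and $F$ are even in $\tau$, and we may take $e_1$ supported in $2\mathbb N_0$.

In (12) no Taylor expansion is now needed, so we may take $e_2$ supported in $2\nu+2\mathbb N_0$. In the log-free case, Lemma 9 allows us to take
$$e_2(2\nu+2j)=\begin{cases}1,&0\le j<n,\\2,&n\le j<2n,\\3,&j\ge2n.\end{cases}$$
The supports of $e_1$ and $e_2$ can meet only if $s\in\mathbb Z$. Multiply the expansion by $\varepsilon^{-2\nu}$, sum the series by Borel's lemma, and patch along the boundary. This gives all the stated forms.

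By (4), the leading coefficient is $\kappa J[\rho]$, where $\kappa$ is the diagonal value at $o=(0,0,1)$ of the kernel of the Siegel domain. There
$$A=Z_0(Z_0-n)+\tfrac r4\textstyle\sum_j X_j^2+r^2\partial_t^2.$$

Take the Fourier transform in $t$, with dual variable $\xi$. Then $-\frac14\sum X_j^2$ becomes the Landau Hamiltonian, with eigenvalues $|\xi|(2k+n-1)$, $k\ge0$. The kernel of its $k$-th spectral projection equals $\binom{k+n-2}k(2|\xi|/\pi)^{n-1}$ on the diagonal.

On that eigenspace put $v=2|\xi|r$ and $u=e^{-v/2}f(v)$. The equation $Au=0$ becomes Kummer's equation
$$vf''+(1-n-v)f'-kf=0.$$
Only multiples of $f=\Psi(k,1-n;v)$ give $u\in L^2(r^sdr)$. Plancherel's theorem yields
$$\kappa=\sum_k\binom{k+n-2}k\int_{\mathbb R}\Big(\frac{2|\xi|}\pi\Big)^{n-1}\frac{W_k(2|\xi|)}{\frac14\int_0^\infty W_k(2|\xi|r)\,r^s\,dr}\,\frac{d\xi}{2\pi}=\kappa_{n,s}.\qquad∎$$

## 7. Proof of Theorem 3

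By (3), the set $\{D(z,\cdot)<R\}$ has $\rho^\beta dV$-measure $O(R^{n+1+\beta})$ for $\beta>-1$. Since $D\ge\rho(z)$, a dyadic decomposition gives the Forelli–Rudin type estimate
$$\int_\Omega\frac{\rho(w)^\beta\,dV(w)}{D(z,w)^{n+1+\beta+c}}\le C\rho(z)^{-c},\qquad \beta>-1,\ c>0.\tag{13}$$

**Sufficiency.** For $p=1$, use (1), (13) and Fubini's theorem. For $p>1$, Schur's test with the function $\rho^{-\beta}$ applies if
$$0<\beta<\frac{s+1}{p'},\qquad\frac{\alpha-s}p<\beta<\frac{\alpha+1}p .$$
Such a $\beta$ exists when $0<\alpha+1<p(s+1)$.

**Reproducing property.** In this range, Hölder's inequality gives $h^p_\alpha\subset h^1_s$. Let $u\in h^1_s$ and $f\in C_c^\infty(\Omega)$. By (7), $f-Pf=A^*h$ with $h=GAf$. Near the boundary $Lh=0$, so $h\in\mathcal A$ by Proposition 7.

Let $\psi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. The functions $A^*(\psi(\rho/\varepsilon)h)$ are uniformly bounded, converge pointwise to $A^*h$, and integrate to zero against $u\,d\mu$. Hence $\int u(f-Pf)\,d\mu=0$ for all $f$, which means $Pu=u$.

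**Necessity.** Choose $f\in C_c^\infty$ with $Pf\ne0$. Then $Pf$ is continuous on $\overline\Omega$, and by the maximum principle it is nonzero somewhere on $\partial\Omega$. If $P$ is bounded, duality gives $\rho^{s-\alpha}Pf\in L^{p'}(\rho^\alpha dV)$. This forces $\alpha+1<p(s+1)$ if $p>1$, and $\alpha\le s$ if $p=1$.

It remains to exclude $p=1$, $\alpha=s$. Boundedness would give $\sup_z\|K(z,\cdot)\|_{L^1(\mu)}<\infty$. By Fatou's lemma and Theorem 10, $K_{\zeta,0}(0,\cdot)$ would be integrable on $U$. It is homogeneous of degree $-2\nu$, so it would vanish.

By translation invariance, $K_{\zeta,0}(\cdot,o)$ would then vanish on $\partial U$. It tends to zero at infinity by (1) and Theorem 10. The maximum principle would make it identically zero, contradicting $\kappa_{n,s}>0$.

**Weak type.** The kernel is bounded away from the boundary diagonal, so we may work in a chart. With $d_K$ the Korányi metric on $\mathbb H$, put
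$$d=|\sqrt r-\sqrt{r'}|+d_K(\zeta,\zeta'),\qquad \Theta=\sqrt r+\sqrt{r'}+d_K(\zeta,\zeta').$$
The measure $r^sdx\,dt\,dr$ is doubling on $(U,d)$, and the ball about $y$ of radius $d(y,y')$ has measure $O(\Theta^{2\nu})$. Also $\Theta\ge d$, and $\Theta$ is 1-Lipschitz in each variable.

Thus $\Theta^{-2\nu}$ is a Calderón–Zygmund kernel. Its operator is $L^2$-bounded by the Schur test above, hence of weak type $(1,1)$ [CW]. By (1) and (3), $|K|\le C\Theta^{-2\nu}$.

**Bloch space.** Estimate (1) with $j=1$ and estimate (13) with $c=1/2$ give $PL^\infty\subset\mathcal B$.

Conversely, let $u\in\mathcal B$. Then $u=O(1+|\log\rho|)$, and its covariant derivatives of positive order are bounded by interior estimates. So $u\in H^2$ and $PA^*u=0$. By (5), $A^*1=(s+1)\nu+O(\rho^{1/2})$. Therefore
$$f=u-\frac{A^*u}{(s+1)\nu}$$
is bounded, and $Pf=u$.

**Duality.** By the Hahn–Banach theorem, every functional on $h^p_s$ is represented by some $f\in L^{p'}(\mu)$. On bounded harmonic functions it is also represented by $Pf$. These functions are dense, because they include $P_{s+1}C_c^\infty$. Conversely, every element of $h^{p'}_s$, or of $\mathcal B$ if $p=1$, has the form $Pf$. Testing against $K(\cdot,z)$ shows that the harmonic representative is unique. ∎

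## 8. Proof of Theorem 4

If $q=0$, then $C_{p0}(s)=(n)_p/(\nu)_p$ and the estimate follows from Stirling's formula. The case $p=0$ is symmetric.

Let $p,q\ge1$. For $s>-1$, by [EY2],
$$C_{pq}(s)=\frac{(s+1)_n}{\Gamma(n)}\int_0^1t^{p+q+n-1}\phi(t)^2(1-t)^s\,dt,\qquad \phi(t)=\frac{{}_2F_1(p,q;p+q+n;t)}{{}_2F_1(p,q;p+q+n;1)}.$$

We use the classical mixed Poisson representation of the generalized Waring distribution, whose generating function is $\phi$. Let $\xi_1,\xi_2,\xi_3$ be independent Gamma variables with unit scale and shapes $p,q,n$. Put $\Lambda=\xi_1\xi_2/\xi_3$. The variable $B=\xi_2/(\xi_2+\xi_3)$ has the Beta$(q,n)$ law, so Euler's integral gives
$$\mathbb E\,e^{-(1-t)\Lambda}=\mathbb E\,[(1-B)^p(1-tB)^{-p}]=\phi(t).$$

Let $\Sigma$ be the sum of two independent copies of $\Lambda$. Given $\Sigma$, let $N$ be Poisson with mean $\Sigma$, and put $M=p+q+N$. Then $t^{p+q}\phi(t)^2=\mathbb E\,t^M$, and therefore
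$$C_{pq}(s)=\frac{\Gamma(\nu)}{\Gamma(n)}\,\mathbb E\,\frac{\Gamma(M+n)}{\Gamma(M+\nu)}.\tag{14}$$

For a Poisson variable $N$ with mean $x$, a number $c\ge1$ and an integer $k\ge1$, factorial moments give
$$\mathbb E(c+N)^k\le C_k(c+x)^k,\qquad \mathbb E(c+N)^{-k}\le\min(c^{-k},k!\,x^{-k}).$$
By the Hölder and Cauchy–Schwarz inequalities, $\mathbb E(c+N)^b\asymp(c+x)^b$ uniformly for bounded real $b$. Hence
$$\mathbb EM^b\asymp(pq)^b\,\mathbb EY^b,\qquad Y=\frac{p+q+\Sigma}{pq}.$$

We estimate $\mathbb EY^b$ from the formula
$$\mathbb E\Lambda^b=\frac{\Gamma(p+b)\Gamma(q+b)\Gamma(n-b)}{\Gamma(p)\Gamma(q)\Gamma(n)},\qquad-\min(p,q)<b<n .$$

- For $0\le b<n$, it gives $\mathbb EY^b\le C_n\Gamma(n-b)$.
- For $b<0$ and $\min(p,q)\ge|b|+1$, it gives $\mathbb EY^b\le C_{n,b}$.
- For $b<0$ and $\min(p,q)<|b|+1$, the same bound follows from $Y\ge1/\min(p,q)$.

The bounds for $b=\pm1$ show that $Y$ lies in a fixed compact subinterval of $(0,\infty)$ with probability at least $1/2$. Thus $\mathbb EY^b\asymp1$ for each fixed $b<n$, uniformly in $p,q$.

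In particular, (14) converges locally uniformly for $\operatorname{Re}\nu>0$, so it represents the analytic continuation. Taking $b=n-\nu=-s-1$ gives $C_{pq}(s)\asymp(pq)^{-s-1}$. This is the first assertion.

For $0<\nu\le1$, the same bounds give
$$\nu^2C_{pq}(s)\le C_n\,\nu^2\Gamma(\nu)^2(pq)^{n-\nu}\le C_n'(pq)^n.\tag{15}$$

The termwise limit of $\nu^2C_{pq}(s)$ comes from the term $(1-t)^n\log\frac1{1-t}$ of $\phi^2$. Its coefficient is $2(-1)^n(p)_n(q)_n/(n!\,\Gamma(n))$, so
$$\lim_{\nu\downarrow0}\nu^2C_{pq}(s)=\frac{2(p)_n(q)_n}{\Gamma(n)^2}\asymp(pq)^n.$$
This is the computation of [EY2, §3], except that the arXiv version omits the harmless factor $2$.

If $\|f\|_{\circ\circ}<\infty$, the second assertion follows from (15) by dominated convergence. Otherwise it follows from Fatou's lemma. ∎
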